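# Stability, propagation and interaction of four-valent braids under arbitrary sequences of evolution moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when two embedded four-valent networks can evolve into each other under the dual Pachner moves of Smolin and Wan. For framed networks we find a complete conserved quantity and apply it to braids inserted in the dual of a triangulation. Every braid other than the identity is stable under all histories, and every braid propagates in both directions. Braids that start apart never interact, and the only actively interacting braids are twists of a single edge. We also find the complete conserved quantity for unframed networks, and for framed networks in which internal twist may be erased. In those two models every braid decays.

## 1 Introduction

Topological features of a spin network can serve as particles only if the dynamics preserves them, moves them and lets them interact. Three-valent ribbon networks achieve the first two but not the third [2, 3]. Smolin and Wan therefore turned to four-valent networks evolving by restricted dual Pachner moves [1, 4]. They divided braids into three classes: those that interact actively, those that only propagate, and a majority that do neither.

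These results concern short histories. Stability is shown in [1] for a single move, and a stronger statement is left open. Propagation and interaction are each tested against one prescribed sequence of two moves.

Later work developed an algebra and an effective theory for such processes [5, 6, 7]. Hackett and Wan asked which twists make a braid active [5]. Hackett showed that a *reduced link* is conserved by all histories [8]. Cartin studied a link invariant of the same kind and the consistency of the moves [9]. Conserved defects of unembedded graphs were found by Markopoulou and Prémont-Schwarz [10]. These invariants give necessary conditions for one state to evolve into another. To our knowledge, no necessary and sufficient condition has been given for embedded four-valent networks.

Here we give one for each version of the model in [1]. It covers every connected network in $S^3$, and every network with irreducible exterior in any closed oriented three-manifold. Our main results are these.

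- Two framed networks are related by evolution moves if and only if they have the same *defect*, a compressed form of the exterior with curves on its boundary (Theorem 1). The defect is strictly stronger than the reduced link.
- The unframed model and the model that erases internal twist have the same sectors, which we classify (Theorem 2). No braid is stable in either.
- In the framed model, on a background dual to a triangulation, only the identity braid can decay (Theorem 3). This settles the stability question of [1] for such backgrounds.
- On these backgrounds every braid can travel to any position, in either direction (Theorem 4).
- The number and species of separated braids are conserved (Theorem 5). A braid merges with every adjacent braid if and only if it is a pure twist (Theorem 6).

The closest mathematical antecedents of Theorem 1 are Amendola's calculus for ideal triangulations with marked edges [11] and the Pachner theorem for pseudomanifolds of Banagl and Friedman [12]. Theorem 1 is an embedded counterpart of these. We prove it directly, because we must follow the embedding and respect the restrictions of [1] at each step.

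Section 2 fixes notation and Section 3 proves the two classification theorems. Sections 4, 5 and 6 treat stability, propagation and interactions.

## 2 Previous results

### 2.1 Notation

We work in the piecewise linear category, in a closed connected oriented three-manifold $M$. Spin labels are ignored, as in [1].

A *triangulation* $T$ is a finite set of oriented tetrahedra whose faces are glued in pairs, reversing orientation, to form a connected space $|T|$. It need not be simplicial, and its vertex links may have any genus.

Removing an open regular neighbourhood of the 1-skeleton leaves a handlebody $H$, the thickened dual graph. It has a *node* for each tetrahedron and a *tube* for each face. From now on "edge" refers to $T$.

The meridian of an edge is a curve on $\partial H$, called a *stripe*. Three segments of stripe run along each tube, and on each node six arcs join the four tubes in pairs. The *degree* of an edge, or of its stripe, is the number of times the stripe crosses a node.

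### 2.2 Framed and unframed networks

A *framed network* is an orientation-preserving embedding of $H$ in $M$, with its nodes, tubes and stripes, up to ambient isotopy. This is the formulation of [8]. Diagrams whose twist labels describe no gluing of triangles (see [9]) are not considered.

The *exterior* is the closure of $M\setminus H$. We always assume that it is irreducible, meaning that every sphere in it bounds a ball in it. This is automatic when $M=S^3$ or when the exterior is a handlebody.

To *twist* a tube is to cut it and reglue it after a rotation through a multiple of $2\pi/3$. An *unframed network* is a framed network up to twists.

### 2.3 Braids

Let $P$ be a disc with three holes, with three marked points on each of its four boundary circles. A *tetrahedral system* is a set of six disjoint arcs in $P$ that end at the marked points and join the circles in pairs. The three arcs that miss the outer circle are *inner*.

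A *braid* is a piece of tube $D^2\times[-2,2]$ with $P\times(-1,1)$ removed, leaving two nodes joined by three *strands*. The stripes follow tetrahedral systems $\tau$ on $P\times\{-1\}$ and $\tau'$ on $P\times\{1\}$, and are parallel to the axis elsewhere. The braids of [1] take this form once their crossings and twists are combed into $\tau'$.

The *identity braid* has $\tau'=\tau$. A *pure twist* is the identity braid with an external tube twisted.

The *closure* of a braid is the network in $S^3$ obtained by joining its external tubes. Its exterior is $P\times[-1,1]\subset S^2\times[-1,1]$, and its stripes consist of $\tau$, $\tau'$ and twelve vertical segments.

A *vacuum* is the network dual to a simplicial triangulation of $M$. A braid is *inserted at a triangle* by substituting it for a piece of the dual tube, in any of the six possible positions.

### 2.4 Results from topology

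To *star* a cell is to perform the stellar subdivision at it. Besides standard facts about curves and discs, we use three theorems.

**(A)** Two simplicial triangulations of a compact three-manifold that agree on a subpolyhedron $Q$ are related by starrings and their inverses which leave the triangulation of $Q$ unchanged. This is the relative Alexander theorem [13, §3.2].

**(B)** Let $E$ be a compact orientable irreducible three-manifold with connected boundary. Compress the boundary as far as possible and discard the balls. The result $C_0\subset \operatorname{int}E$ is unique up to isotopy, and the closure of $E\setminus C_0$ is a compression body [14].

**(C)** Two Heegaard splittings of a compact orientable three-manifold that induce the same partition of its boundary become isotopic after stabilization. This is the Reidemeister–Singer theorem [15].

## 3 Dynamics and evolution moves

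### 3.1 The moves

A $2\to3$ or $1\to4$ Pachner move enlarges the 1-skeleton of $T$. The new handlebody therefore lies inside the old one and inherits its embedding. These operations and their inverses are the *evolution moves*. In particular, a $3\to2$ move requires the stripe it removes to bound a disc in the exterior. This is the condition in [1] that the loop be contractible and free of twist.

The basic rule of [1] imposes a further restriction, which we take in its strongest form. A $2\leftrightarrow3$ move is allowed only if no tubes join the nodes involved, to one another or to themselves, other than those the move replaces. As in [1], a $1\to4$ move is always allowed. Networks related by a finite sequence of allowed moves are *equivalent*.

**Lemma 1.** *An identity braid can be inserted in, or removed from, any tube by allowed moves. Consequently every $2\leftrightarrow3$ move forbidden by this further restriction is a composite of allowed moves.*

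*Proof.* Let the tube be dual to the face $[123]$ of a tetrahedron $[0123]$. Suppose first that no two faces of this tetrahedron are glued together. Make a $1\to4$ move with new vertex $c$, and then the $3\to2$ move at $[c0]$, which is allowed. The result is $[0123]$ followed by two copies of $[c123]$ glued along their three faces at $c$. These two copies form the identity braid.

In general, make a preliminary $1\to4$ move. No new tetrahedron is glued to itself, so we can insert the braid and then undo the preliminary move.

To perform a forbidden move, insert identity braids in the offending tubes, make the move, and remove them. ∎

The insertion is the familiar bubble move of triangulation theory. A forbidden three-valent move was circumvented in a similar spirit in [10]. We may now ignore the restriction.

We shall repeatedly use the following observation. Let $K$ be a subgraph of the 1-skeleton that contains all vertices with non-spherical link, and suppose that the exterior of $K$ in $|T|$ is embedded in $M$. Then every triangulation of $|T|$ having $K$ as a subcomplex defines a network. A Pachner move that deletes no cell of $K$ takes this network to an equivalent one.

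### 3.2 Starring

The next lemma is standard (compare [13]). We include the proof to show which cells are deleted.

**Lemma 2.** *Let $\sigma$ be a tetrahedron, or a face or edge that lies in at least two tetrahedra and occurs only once in each. Starring $\sigma$ is a composite of Pachner moves that delete no original vertex or edge other than $\sigma$.*

*Proof.* For a tetrahedron, starring is the $1\to4$ move. For a face, it is a $1\to4$ move on one side followed by a $2\to3$ move across the face.

For an edge $[xy]$, let the surrounding tetrahedra be $[xyu_iu_{i+1}]$, with $i$ taken modulo $n\ge2$. Make a $1\to4$ move in $[xyu_nu_1]$, with new vertex $w$. Make $2\to3$ moves across $[xyu_1],\dots,[xyu_{n-2}]$ in turn. The link of $[xy]$ is now $(w,u_{n-1},u_n)$, and a $3\to2$ move removes $[xy]$. What remains are the tetrahedra $[xwu_iu_{i+1}]$ and $[ywu_iu_{i+1}]$ of the starring. ∎

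### 3.3 A complete conserved quantity

A *striped body* $(N,\lambda)$ is a compact connected three-dimensional submanifold $N\subset M$ with irreducible exterior, together with a finite set $\lambda$ of disjoint simple closed curves on $\partial N$, again called stripes. Every network gives one. A stripe is *flat* if it bounds a disc in the exterior.

The flat stripes bound disjoint discs, by the innermost circle argument. Irreducibility makes this system of discs unique up to isotopy.

> Cut the exterior along these discs and discard the components that are balls. The remaining submanifold of $M$, with the non-flat stripes on its boundary, is the **defect**.

No non-flat stripe is lost, since every curve on a discarded ball is flat.

**Theorem 1.** *Two framed networks are equivalent if and only if their defects are ambient isotopic. Every striped body has the defect of some network.*

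*Proof.* The proof has four parts.

1) *The defect is conserved.* Drill a graph out of a striped body, away from the stripes, and add the meridian of each of its edges as a new stripe. This adds balls and 1-handles to the exterior, and the new stripes bound the cocores of the handles.

An old stripe is flat afterwards exactly when it was flat before, because a spanning disc can be made disjoint from the cocores. Cutting along the cocores and discarding the new balls restores the old exterior. So the defect is unchanged. The $2\to3$ and $1\to4$ moves are drillings of this kind.

2) *A network for each striped body.* Let $t$ be a simplicial triangulation of $N$ with $\lambda$ as a subcomplex. Cut $\partial N$ along $\lambda$ into regions. Introduce a vertex $v_R$ for each region $R$. For each stripe $\ell$, introduce an edge $e_\ell$ joining the vertices of the regions on its two sides. These form a graph $K$.

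Attach to $t$ the cone from $v_R$ on every triangle of $R$. At each edge $g$ of $\ell$, put the tetrahedron $g*e_\ell$ between the two adjacent cones, and glue these tetrahedra cyclically around $e_\ell$. Call the resulting triangulation $\hat t$.

The exterior of $K$ in $|\hat t|$ is $N$ with a collar, and the meridian of $e_\ell$ is $\ell$. So $\hat t$ defines a network $\Gamma(t)$. It is obtained from $(N,\lambda)$ by drilling, and has the same defect by part 1.

3) *The class of $\Gamma(t)$ does not depend on $t$.* Starring a cell of $t$, in the interior or on the boundary, changes $\hat t$ by starring the same cell. That cell is not in $K$, so by Lemma 2 the two networks are equivalent. Given two choices of $t$, star edges of $\lambda$ until they agree on $\lambda$, and apply (A) with $Q=\lambda$.

4) *Every network evolves to some $\Gamma(t)$.* Let $\Gamma$ be dual to $T$, with defect $(C,\lambda)$, and let $N$ be the closure of $M\setminus C$. Each discarded ball corresponds to a vertex of $T$ with spherical link, all of whose edges have flat stripes. Let $K$ consist of the other vertices and of the edges with non-flat stripes.

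For each edge outside $K$, send a cross-section to the disc spanning its stripe. For each vertex outside $K$, send a neighbourhood to its ball. This extends the embedding of $H$ to an identification of the exterior of $K$ with $N$.

Now star all tetrahedra, then all original faces, then all original edges not in $K$. Lemma 2 applies throughout: after the first stage each tetrahedron has just one original face, and after the second just one original edge.

In the result, each tetrahedron is the join of a possibly empty cell of $K$ with a simplex disjoint from $K$. It is embedded, except that the two ends of an edge of $K$ may coincide.

Repeat the three stages. The cells disjoint from $K$ now form a simplicial complex $t$. It is the complement of a derived neighbourhood of $K$, so it triangulates $N$. Every other tetrahedron is the join of a vertex of $K$ with a triangle of $\partial t$, or of an edge of $K$ with an edge of its link. That link is a copy of the corresponding stripe. The triangulation we have reached is therefore $\hat t$.

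If two networks have isotopic defects, we may assume the defects are equal. Parts 4 and 3 then show that the networks are equivalent. ∎

Every quantity conserved by the framed moves is thus a function of the defect.

### 3.4 The unframed case and internal twist

An unframed move is one that is allowed for some framing. An unframed $2\to3$ move has several outcomes, depending on the projection [9], and all of them are admitted.

Smolin and Wan also consider letting the $3\to2$ and $4\to1$ moves erase twists on the tubes they remove. We call this the *relaxed model*. Since moves are reversible, it contains the following operation:

$(*)$ If a flat stripe has degree three and crosses three distinct nodes, its three tubes may be twisted at will.

Let $[N,\lambda]$ be the relaxed equivalence class of a network with the same defect as $(N,\lambda)$. This is well defined by Theorem 1. In this subsection homology has coefficients in $\mathbb Z_2$.

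**Lemma 3.** *For fixed $N$, the class $[N,\lambda]$ depends only on the class of $\lambda$ in $H_1(\partial N)$.*

*Proof.* Homologous systems of curves cobound a surface in $\partial N\times[0,1]$. They are therefore related by isotopies, band moves, and births and deaths of small circles. A small circle does not affect the defect. It remains to treat a band move $\lambda\to\lambda'$ along an arc $a$ that joins stripes $\ell$ and $\ell'$, possibly equal, through a region $R$.

*Placing the band on a tube.* Choose $t$ so that the band consists of triangles $[pp'q]$ and $[p'qq']$, with $[pp']\subset\ell$ and $[qq']\subset\ell'$. The cones on these triangles, together with $[pp']*e_\ell$ and $[qq']*e_{\ell'}$, form a cone from $v_R$ on a hexagon. Flip its diagonals $pp'$, $qq'$ and $p'q$, in that order, by three $2\to3$ moves.

The last move creates an edge $f$ of degree three, and a face $F$ with sides $e_\ell,e_{\ell'},f$ whose corner at $v_R$ follows $a$. A further $2\to3$ move, across another face at $f$, lowers the degree of $f$ to two.

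Let $N_f$ be $N$ with a tunnel drilled along $f$, and let $\varphi$ be the stripe of $f$. The face $F$ gives a disc in $N_f$. Its boundary follows $a$, extended across $\ell$ and $\ell'$ to the two mouths of the tunnel, and returns through the tunnel. Thus the tunnel passes just beneath $\ell$ and $\ell'$.

*Realizing a band by a node.* Insert a node in the tube dual to $F$, and join its two spare legs by a short unknotted tube. Frame this tube so that the arc between the spare legs closes to a flat stripe of degree one.

Once the disc of that stripe is filled in, the original tube is restored. One of its three stripes passes straight through, and the other two have undergone a band move along an arc of $\partial F$. There are three choices of arc. They differ by rotating the new node, that is, by opposite twists of the tubes on its two sides.

Suppose the band joins $\ell$ to $\ell'$. Then $\varphi$ stays flat, and the class is $[N,\lambda']$. Moreover $\varphi$ now has degree three and crosses three distinct nodes. By $(*)$ we may rotate the new node so that the band joins $\ell'$ to $\varphi$ instead.

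That band move pushes $\ell'$ across a mouth of the tunnel and absorbs $\varphi$. The result is isotopic to $(N_\ell,\lambda)$, where $N_\ell$ is $N$ with a short tunnel beneath $\ell$ alone and no added stripe. Hence
$$[N,\lambda']=[N_\ell,\lambda].$$

Now apply the same identity to a band joining $\ell$ to a small added circle $o$. This band move returns $\lambda$, so
$$[N,\lambda]=[N_\ell,\lambda\cup o]=[N_\ell,\lambda].$$
Therefore $[N,\lambda']=[N,\lambda]$. ∎

For a network $\Gamma$, let $C_0(\Gamma)$ be its maximally compressed exterior, as in (B), and let $N_0$ be the closure of $M\setminus C_0$. A four-valent graph is a cycle modulo 2, so it defines a class $z(\Gamma)\in H_1(N_0)$. This is also the class of the union of the stripes, since each tube carries three.

**Theorem 2.** *The following are equivalent for networks $\Gamma_1$ and $\Gamma_2$.*

*(a) They are equivalent in the relaxed model.*

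*(b) They are equivalent as unframed networks.*

*(c) An ambient isotopy carries $C_0(\Gamma_1)$ to $C_0(\Gamma_2)$ and $z(\Gamma_1)$ to $z(\Gamma_2)$.*

*Proof.* Clearly (a) implies (b). Twists change neither the exterior nor the graph. The moves add or remove 1-handles of the exterior and stripes that bound discs in $N_0$. So (b) implies (c).

For the remaining implication, we first show that any tube can be twisted in the relaxed model. A twist through $2\pi/3$ adds the meridian of the tube to the class of the stripes in $H_1(\partial H)$.

Insert an identity braid in the tube and make a $1\to4$ move at one of its nodes. The three stripes formed from its inner arcs now satisfy the hypothesis of $(*)$. Use one of them to twist strand 3 through $2\pi/3$. The stripe along strands 1 and 2 is unaffected, so use it to twist both of those. The meridians of the three strands sum to the meridian of the original tube. By Lemma 3, the result is equivalent to twisting that tube.

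Now assume (c), so that both networks define Heegaard splittings of the same $N_0$. After a $1\to4$ move, arbitrarily many $2\to3$ moves are available. Each is a stabilization, because a new face makes the new edge parallel into $\partial H$. By (C) we may assume that both networks have the same handlebody $H$.

Let $L_1,L_2$ be their stripes. The meridians of the tubes of $\Gamma_2$ span the kernel of $H_1(\partial H)\to H_1(H)$. By twisting and Lemma 3, therefore, $[H,\lambda]=[H,L_2]$ whenever $\lambda$ and $L_2$ agree in $H_1(H)$. If $L_1$ and $L_2$ agree there, we are done.

Otherwise their difference is a nonzero element of the kernel of $H_1(H)\to H_1(N_0)$. It is a sum of boundaries of disjoint discs in the compression body. Band these together into one disc $D$.

Since $\partial D\neq0$ in $H_1(H)$, it meets the meridian of some tube of $\Gamma_1$ an odd number of times. Twisting that tube if necessary, we may assume $L_1\cdot\partial D=0$. Then $L_1$ is homologous on $\partial H$ to a system $\lambda$ disjoint from $\partial D$.

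Adding one copy of $\partial D$ to $\lambda$ gives the same defect as adding two parallel copies. Hence
$$[H,L_1]=[H,\lambda\cup2\,\partial D]=[H,\lambda\cup\partial D]=[H,L_2].\qquad∎$$

## 4 Stability of braids

**Corollary 1.** *In the unframed and relaxed models, a vacuum with any braids inserted in any tubes is equivalent to the vacuum.*

*Proof.* An insertion adds a ball and three 1-handles to the exterior, which stays a handlebody. So $C_0$ is empty. Replacing one tube by three strands does not change the class in $H_1(M;\mathbb Z_2)$. Apply Theorem 2. ∎

From here on we use the framed model, without relaxation. Let $D(B)$ be the defect of the closure of a braid $B$.

**Lemma 4.** *Insert braids $B_1,\dots,B_n$ in a vacuum at pairwise disjoint triangles $F_i$. The defect consists of copies of $D(B_1),\dots,D(B_n)$, lying in disjoint balls around the $F_i$.*

*Proof.* The stripes of edges that lie in no $F_i$ are unchanged and flat. Cut along their discs and discard the balls. Near $F_i$ there remains a neighbourhood of $\partial F_i$ together with the part removed from the tube. With its stripes, this is the exterior of the closure of $B_i$. The outer side of the neighbourhood plays the part of the closing tube. ∎

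The same proof applies when several braids follow one another in a single tube and are closed up together.

**Theorem 3.** *A vacuum with a braid $B$ inserted is equivalent to a vacuum if and only if $B$ is the identity braid.*

*Proof.* Lemma 1 removes the identity braid. Conversely, suppose $B$ can be removed. A vacuum has empty defect, so $D(B)$ is empty. The closure of $B$ is then dual to a triangulation $T$ of $S^3$, and all its stripes are flat.

There are two tetrahedra $A,A'$, and each face of $A$ is glued to a face of $A'$. The edge degrees are therefore even, and they sum to 12. Since $\chi(S^3)=0$, there are two more edges than vertices, hence at least three edges.

Suppose no edge has degree two. Then there are three edges of degree four. Give each tetrahedron the metric of a right-angled spherical simplex, which is one sixteenth of the unit sphere. Then $|T|$ is a spherical manifold with fundamental group of order 8, a contradiction.

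So some edge has degree two. The two face gluings at this edge extend to a mirror identification of $A$ with $A'$. Number the faces of both tetrahedra $1,\dots,4$ accordingly, with 1 and 2 at this edge. Write $ij$ for the arc joining tubes $i$ and $j$ on either node. Tubes 1 and 2 connect arcs of $A$ to the arcs of $A'$ with the same names. There are two cases.

*Faces 3, 4 of $A$ are glued to faces 4, 3 of $A'$.* Follow a stripe, recording the node and the face number whenever it enters or leaves one of these two tubes. A passage along such a tube changes both. Between passages the stripe either follows an arc 34, changing only the number, or runs along tube 1 or 2, changing only the node.

A closed stripe thus makes an even number of passages. Counting passages defines a nonzero homomorphism $H_1(H)\to\mathbb Z_2$ that kills all stripes. So $H_1(|T|)\ne0$, a contradiction.

*Faces 3, 4 are glued to faces 3, 4.* Then $T$ is the double of a tetrahedron with these two faces reglued by rotations. A nontrivial rotation merges three distinct stripes into one. If both rotations are nontrivial, only two stripes remain, which is too few. If exactly one is, the merged stripe passes three times in the same direction along that tube, while the other stripes kill the cycles that avoid it. This gives $H_1(|T|)=\mathbb Z_3$.

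Hence both rotations are trivial and all six stripes have degree two. Since they are flat in $P\times[-1,1]$, each arc of $\tau'$ is homotopic, with fixed ends, to an arc of $\tau$. The two systems are therefore isotopic. ∎

**Example.** The complement of the figure-eight knot is the union of two ideal tetrahedra, one on each side of the plane of its diagram. They are glued across the four triangular regions by thirds of a turn, two of each handedness [16]. The dual network is the closure of a braid with no crossings, with twists $(+,+,-)$ on the strands and $-$ on an external tube, in units of $2\pi/3$.

Its stripes are all flat, and $D(B)$ is a solid torus knotted as the figure-eight, with no stripes. In a vacuum this braid has the same reduced link as the vacuum, yet it can never decay. So the reduced link is incomplete even for a single braid.

Say that two braids have the same *species* if one can evolve into the other in a vacuum. By Theorem 1 this means that their defects are isotopic in $M$. In the absence of flat stripes there is a more explicit criterion.

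**Proposition 1.** *Let $M=S^3$, and suppose the closures of $B$ and $B'$ have no flat stripes. Then $B$ and $B'$ have the same species if and only if their closures are isotopic networks.*

*Proof.* Here the defect is the whole exterior. We must show that $H$ and its stripes determine the tubes. We claim that the meridian discs of the tubes are the only essential discs in $H$ that meet the stripes at most three times.

Put the boundary of an essential disc $D$ in minimal position with both the stripes and the meridians. This is possible because the stripes form no bigons with the meridians.

If $D$ meets the meridian discs, it has two outermost half-discs. Each gives an essential arc on a node, running from one hole back to itself and separating a second hole from the other two. Each such arc crosses two stripe arcs, so there are at least four crossings.

If $D$ lies in one node and is not a meridian disc, its boundary separates two holes from two others. It again has at least four crossings.

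Thus the meridians are determined up to isotopy. Being in minimal position with the stripes, they are determined up to an isotopy preserving the stripes. ∎

Any braid satisfies the hypothesis once sufficiently many full turns are added to each of the four tubes of its closure. A stripe then projects to a loop in $P$ made of high powers of boundary loops, joined by fixed arcs between different holes. This loop is nontrivial, because cancellation between powers of non-commuting elements of a free group is bounded.

## 5 Braid propagation

**Theorem 4.** *Insert braids $B_1,\dots,B_n$ in a vacuum at pairwise disjoint triangles. This network is equivalent to the one with the same braids at any other pairwise disjoint triangles, in any of their six positions. If all these triangles lie in the interior of a ball $U$ that is a subcomplex of the triangulation, the moves can be confined to $U$.*

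*Proof.* Any two orientation-preserving embeddings of $n$ disjoint balls in the interior of a connected oriented three-manifold are ambient isotopic. By Lemma 4 the two defects are isotopic, and Theorem 1 applies.

For the last statement, take the isotopy to be supported in the interior of $U$. In part 4 of the proof of Theorem 1, star only cells interior to $U$. In part 3, take $Q$ to be the union of $\lambda$ and the closure of $M\setminus U$. ∎

Smolin and Wan show that an irreducible braid cannot be moved by a $2\to3$ move, a translation and a $3\to2$ move [1, Theorem 2]. By Theorem 4 this obstruction is particular to that sequence. With longer histories, no braid in a vacuum is stationary and none is confined to one direction.

Chirality survives as a property of species. For instance, the pure twists through $\pm4\pi/3$ have trefoils of opposite handedness as their non-flat stripes.

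## 6 Interactions

### 6.1 Separated braids

We first show that the defect of one braid cannot be pulled apart.

**Lemma 5.** *No sphere in $S^3\setminus D(B)$ separates two components of $D(B)$.*

*Proof.* Let $T$, with tetrahedra $A,A'$, be dual to the closure of $B$. Let $K$ be as in part 4 of the proof of Theorem 1, so that $S^3\setminus D(B)\cong|T|\setminus K$. The components of $K$ correspond to those of $D(B)$. None of the latter is a ball, so each component of $K$ contains a cycle or a vertex with non-spherical link.

Suppose $K$ is disconnected. Each vertex of $T$ has equally many corners in $A$ and in $A'$, which leaves two cases.

*Some vertex $v$ has one corner in $A$.* The faces opposite $v$ are glued to form a single triangle. The other gluings identify its sides according to a permutation, preserving their direction around the boundary.

If the permutation is trivial, $T$ is the double of a tetrahedron. Its links are spheres and it has no two disjoint cycles of edges. If the permutation is a 3-cycle, there is just one other vertex, and $v$ has spherical link and no loop. In neither case can $K$ be disconnected.

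So the permutation is a transposition, and the triangle becomes a Möbius band with one vertex $u$ and two edges. The link of $u$ has six triangles, nine edges and five vertices, so it is a sphere. Thus $|T|\setminus v$ is an open regular neighbourhood of the band, that is, an open solid torus. Both edges of the band are essential in it.

The component of $K$ at $u$ contains one of these edges. A sphere separating it from $v$ would bound a ball containing an essential loop, which is impossible.

*There are two vertices $u,v$, each with two corners in $A$.* There is one loop at $u$ and one at $v$, and each tetrahedron is the join of these two edges. The two midway quadrilaterals form a closed orientable surface $\Sigma$ with $\chi(\Sigma)\ge1-4+2=-1$.

The link of $u$ is obtained by compressing $\Sigma$ along one curve, and it is connected. The same holds for $v$. So $\Sigma$ is a torus and both links are spheres. Hence $K$ consists of the two loops, and $|T|\setminus K\cong\Sigma\times\mathbb R$. No sphere separates the ends of this manifold. ∎

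**Theorem 5.** *Suppose a vacuum with non-identity braids $B_1,\dots,B_n$ at pairwise disjoint triangles evolves into a vacuum with non-identity braids $B'_1,\dots,B'_m$ at pairwise disjoint triangles. Then $m=n$ and, after renumbering, $B_i$ and $B'_i$ have the same species.*

*Proof.* Each $D(B_i)$ is nonempty by Theorems 1 and 3. By Lemma 4 it lies in a ball $U_i$ whose boundary separates it from the others.

Suppose a sphere in the complement of the defect separated two components of the same $D(B_i)$. It would meet an arc in $U_i$ joining them an odd number of times. Surgery along $\partial U_i$ would give a sphere inside $U_i$ with the same property, contrary to Lemma 5.

The division of the defect into the pieces $D(B_i)$ is therefore determined by the defect itself. The isotopy given by Theorem 1 must match these pieces with the $D(B'_j)$. ∎

### 6.2 Actively interacting braids

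Following [1], call $B$ *actively interacting* if it merges with every braid $B'$ placed next to it. We allow any history. The requirement is only that a vacuum with $B$ and $B'$ consecutive in one tube be equivalent to a vacuum with a single braid.

**Theorem 6.** *A braid is actively interacting, on either side, if and only if it is a pure twist.*

*Proof.* If $B$ is a pure twist, remove its two nodes by Lemma 1 and absorb the twist into $B'$.

Conversely, let $B'$ be the identity braid with $n_i=i$ full turns added to strand $i$, for $i=1,2,3$. Suppose that $B$ merges with $B'$.

The closure of the pair has as exterior a handlebody of genus five. The defect of a single braid has first Betti number at most three. Cutting along a disc lowers this number by at most one, so the closure of the pair has at least two flat stripes.

We claim that no stripe which enters $B'$ is flat. Before the turns are added, $B'$ has a flat stripe $\gamma_{ij}$ along each pair of strands. These curves still bound discs in the exterior afterwards, so a flat stripe has zero algebraic intersection with each of them.

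A stripe runs along strand $i$ at most once. Let $\epsilon_i\in\{0,\pm1\}$ be its signed count. Its intersection number with $\gamma_{ij}$ is $\pm(\epsilon_in_i-\epsilon_jn_j)$. Flatness gives $\epsilon_1=2\epsilon_2=3\epsilon_3$, so all the $\epsilon_i$ vanish. This proves the claim.

There are thus two flat stripes made of inner arcs of $B$. Each node has only three inner arcs, so one of these stripes has degree two. Say it runs along strands 1 and 2. Label the nodes $A,A'$ as in the proof of Theorem 3, with face 3 of $A$ on the third strand.

The second flat stripe uses arc 13 or 23 of $A$, and so also the arc of $A'$ with the same name. Hence face 3 of $A'$ is on the third strand as well. A nontrivial rotation of that gluing would join arcs 13 and 23 to the outer arc 34. So the rotation is trivial and the second stripe also has degree two.

It follows that $\tau$ and $\tau'$ share two inner arcs. Cutting $P$ along them leaves an annulus. In it the third inner arc is determined, and the three outer arcs are determined up to a rotation of the outer circle. So $B$ is a pure twist. ∎

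This answers the question of [5] for the unrelaxed framed moves. Twist is measured here by the stripes themselves, whereas the integer labels in [1, 5] depend on a projection.

Theorems 5 and 6 together show that a nontrivial pure twist and another non-identity braid, if they start at disjoint triangles, can never be brought next to each other in one tube.

## 7 Conclusions

We have found all the conserved quantities of the framed, relaxed and unframed models of [1], for networks with irreducible exterior. For braids in a vacuum, the three classes of [1] are replaced by the following picture.

- In the framed model every non-identity braid is stable and every braid propagates. Separated braids are never created, destroyed, merged or changed in species.
- In the relaxed and unframed models every braid can be created from the vacuum and can decay into it.

So in none of the three models are separated braids both stable and able to react. A model of that kind needs different moves, or selection rules that come from the spin labels.

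Our results say which histories exist, and do not address their amplitudes. Forbidding further moves would preserve the conservation laws but might remove some of the histories constructed here. We have also not listed the coincidences of species among braids with flat stripes, or the outcomes for each particular pair of braids in one tube. Theorem 1 reduces both questions to the isotopy of explicit defects.
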